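\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{den}[thm]{Definition}
\newtheorem{oss}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Two-sided $L^\infty$ bounds for porous media equations]{Two-sided short and long time $L^\infty$ bounds\\ for weighted porous media equations\\ with Neumann boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the weighted porous media equation with homogeneous Neumann boundary conditions on an arbitrary domain of finite weighted measure, and we assume no functional inequality. We determine the best $L^q$-$L^\infty$ bound for its solutions at all times, up to explicit factors that depend only on the exponent $m>1$. The bound is expressed through the largest height $\Theta(v)$ of the torsion function of a set of measure at most $v$, and the estimates of Grillo and Muratori correspond to a power bound on $\Theta$. Finiteness of $\Theta$ is necessary and sufficient both for regularization into $L^\infty$ and for uniform convergence to the mean value. When it holds, the distance from the mean obeys a bound that depends on the datum only through its mean. We also find the exact exponential rate of convergence. It is governed by the $L^\infty$ decay rate of the linear semigroup, which can be strictly smaller than the spectral gap.
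\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with optimal $L^\infty$ estimates for the \emph{Weighted Porous Media Equation} with Neumann boundary conditions,
\begin{equation}\label{pme}
\begin{cases}
\rho_\nu\,u_t=\operatorname{div}\left(\rho_\mu\nabla(u^m)\right) & \text{in }\Omega\times(0,\infty),\\
\rho_\mu\,\frac{\partial(u^m)}{\partial\mathbf n}=0 & \text{on }\partial\Omega\times(0,\infty),\\
u(\cdot,0)=u_0 & \text{in }\Omega.
\end{cases}
\end{equation}
Here $\Omega\subseteq\mathbb R^N$ is any domain, $N\ge1$, $m>1$, and $y^r:=|y|^{r-1}y$ for $r\geq 1$. The weights are positive and regular inside $\Omega$, with no restriction on their behaviour at the boundary or at infinity. We put $\mathrm d\nu=\rho_\nu\dd x$ and $\mathrm d\mu=\rho_\mu\dd x$, and we suppose that $\nu(\Omega)$ is finite. Multiplying both weights by a constant, we take $\nu(\Omega)=1$. Norms $\|\cdot\|_q$ and mean values $\overline f$ refer to $\nu$.

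Following work of Alikakos and Rostamian \cite{AR} and of Bonforte and Grillo \cite{BG}, Grillo and Muratori \cite{GM} proved that the Sobolev inequality
\begin{equation}\label{sob}
\|f\|_{2\sigma}\le C_S\left(\|\nabla f\|_{L^2(\mu)}+\|f\|_1\right)\qquad\forall f\in W^{1,2}(\Omega;\nu,\mu),
\end{equation}
where $\sigma>1$, is equivalent to the family of estimates, indexed by $q\in[1,\infty)$,
\begin{equation}\label{GMshort}
\|u(t)\|_\infty\le K\left(t^{-\frac1{\alpha q+m-1}}\|u_0\|_q^{\frac{\alpha q}{\alpha q+m-1}}+\|u_0\|_q\right)\qquad\forall t>0,
\end{equation}
with $\alpha=1-1/\sigma$. Under the zero-mean form of \eqref{sob} they also showed that, if $\overline u\ne0$,
\begin{equation}\label{GMlong}
\|u(t)-\overline u\|_\infty\le G\,e^{-m\lambda_1|\overline u|^{m-1}t}\qquad\forall t\ge1 .
\end{equation}
Here $\lambda_1$ is the spectral gap of the Neumann operator $L=\rho_\nu^{-1}\operatorname{div}(\rho_\mu\nabla\,\cdot\,)$, and $G$ depends on $\overline u$ and $\|u_0\|_1$. These results were extended to low dimensions in \cite{GM14}, and to filtration equations in \cite{FM}, by means of Gagliardo--Nirenberg inequalities; see also the abstract theory of \cite{CH}. A Poincar\'e inequality alone gives neither boundedness nor uniform convergence \cite{GMP}. A second group of sufficient conditions for smoothing comes from estimates on Green functions \cite{BV,BE,CGM}. In particular, Bonforte and Endal \cite{BE} ask which operators produce bounded solutions.

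For problem \eqref{pme} we give a necessary and sufficient condition, together with the optimal bound. Let $\T(E)$ be the supremum of the torsion function of $E\subseteq\Omega$, that is, of the solution of $-Lw=1$ in $E$ which vanishes in $\Omega\setminus E$. Set
\begin{equation}\label{profile}
\Theta(v)=\sup_{\nu(E)\le v}\T(E),\qquad \Sigma_q(t,M)=\inf\left\{s>0:\ \Theta\big((M/s)^q\big)\le t\,s^{m-1}\right\},
\end{equation}
where $\inf\emptyset=\infty$. Our main result, Theorem \ref{main}, states that for all weights, all $q\in[1,\infty)$ and all $t,M>0$,
\begin{equation}\label{twosided}
(m-1)\,m^{-\frac m{m-1}}\;\Sigma_q(t,M)\ \le\ \sup_{\|u_0\|_q\le M}\|u(t)\|_\infty\ \le\ \Big(\frac m{m-1}\Big)^{\frac1{m-1}}\,\Sigma_q(t,M).
\end{equation}
Estimate \eqref{GMshort} is the case $\Theta(v)\le Cv^\alpha$ for small $v$ (Corollary \ref{power}).

Large times are governed by $\tau=\Theta(1/2)$. Theorem \ref{zero} is the analogue of \eqref{twosided} for data with zero mean. Theorem \ref{universal} shows that if $\tau<\infty$, then every solution, of any size and sign, satisfies
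\begin{equation}\label{univintro}
\|u(t)-\overline u\|_\infty\le C\Big(\frac\tau t\Big)^{\frac1{m-1}}e^{-\frac{|\overline u|^{m-1}t}{C\tau}}\qquad\forall t>0,\qquad C=C(m).
\end{equation}
If $\tau=\infty$, both smoothing and uniform convergence fail (Theorem \ref{dichotomy}). Theorem \ref{rate} identifies the exact exponential rate as $m\kappa|\overline u|^{m-1}$, where $\kappa$ is the rate of convergence of $e^{tL}$ in the operator norm of $L^\infty$. It also proves \eqref{GMlong} for $|\overline u|^{m-1}t\ge\tau$, with $G=C|\overline u|$ and with a matching lower bound, under the condition $\lambda_1\Theta(0^+)<1$. This condition is much weaker than \eqref{sob}. Some condition is needed: Proposition \ref{counter} gives explicit weights for which all solutions converge uniformly, but $\kappa=1$ and $\lambda_1=4$. One endpoint question is left open in Remark \ref{open}. We do not treat the infinite measures or the general nonlinearities of \cite{FM}.

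The upper bound in \eqref{twosided} combines the B\'enilan--Crandall inequality \cite{BC} with a linear elliptic estimate, an idea which we take from \cite{BV,BE}. Working on the level sets of the solution, rather than with a global Green function, is what makes the estimate reversible. A related link between bounded potentials and bounded solutions of sublinear elliptic equations is due to Brezis and Kamin \cite{BK}. The B\'enilan--Crandall inequality used here is one-sided and requires $u\ge0$, so for convergence to a non-zero mean we work instead with the supremum and the infimum of the solution over future times. On the linear side, the relation between mixing times and hitting times of large sets is known for Markov chains \cite{Ol,PS}, and Basu, Hermon and Peres \cite{BHP} studied it by means of a maximal inequality. Mao and Wang \cite{MW} bounded $\kappa$ from below by the spectral gap and hitting times. Lemma \ref{linear} adapts these linear ideas to our setting.

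Section \ref{sec:ex} contains examples, including weights for which the optimal smoothing rate carries a logarithmic correction.

\section{The concept of solution}\label{sec:sol}

As in \cite{GM,GMP}, the weights are strictly positive in $\Omega$, with $\rho_\nu$ and $\rho_\mu$ having locally H\"older continuous derivatives of order three and two, respectively. Let $W=W^{1,2}(\Omega;\nu,\mu)$ be the Hilbert space of functions in $L^2(\nu)$ whose weak gradient lies in $L^2(\mu)$. We write
\[
\langle f,g\rangle=\int_\Omega fg\dd\nu,\qquad \E(f,g)=\int_\Omega\nabla f\cdot\nabla g\dd\mu,\qquad\E(f)=\E(f,f),\qquad p=\frac{m+1}2 .
\]
The operator $-L$ is the self-adjoint operator in $L^2(\nu)$ associated with $(\E,W)$. The semigroup $P_t=e^{tL}$ preserves positivity and constants. The spectral gap $\lambda_1\ge0$ is the largest constant such that $\lambda_1\|f-\overline f\|_2^2\le\E(f)$ on $W$. Inequalities between functions hold almost everywhere, and $\chi_E$ is the characteristic function of $E$.

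A \emph{solution} $u(t)=\U_tu_0$ is the weak energy solution of \eqref{pme} if $u_0\in L^{m+1}(\nu)$, and the limit solution if $u_0\in L^1(\nu)$. We use the following facts from \cite[Sect.~3]{GMP}; see also \cite[Sect.~2 and Remark 3.5]{GM}.
\begin{itemize}
\item[(P1)] $\U_t$ is a strongly continuous semigroup of order-preserving contractions of $L^1(\nu)$. It preserves the mean value, denoted by $\overline u$, and does not increase any $L^q$ norm.
\item[(P2)] Constants are solutions. By uniqueness, if $u$ is a solution then so are $-u$ and $ku(k^{m-1}t)$, for $k>0$.
\item[(P3)] If $u_0\in L^\infty$, then $u^m,u^p\in L^2_{loc}([0,\infty);W)$. For $0\le t_1<t_2$ and $\varphi\in W$, with $V(t)=\|u(t)-\overline u\|_2^2$,
\begin{gather}
\langle u(t_2)-u(t_1),\varphi\rangle=-\int_{t_1}^{t_2}\E(u^m,\varphi)\dd t,\label{weak}\\
V(t_2)+\frac{2m}{p^2}\int_{t_1}^{t_2}\E(u^p)\dd t\le V(t_1).\label{energy}
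\end{gather}
\end{itemize}
For bounded data, $u$ and $u^m$ are continuous in time with values in $L^2(\nu)$. Hence \eqref{weak} gives
\begin{equation}\label{veryweak}
\frac{\mathrm d}{\mathrm dt}\langle u(t),\varphi\rangle=\langle u(t)^m,L\varphi\rangle\qquad\forall t\ge0,\ \forall\varphi\in\dom L .
\end{equation}
By (P1), it is enough to prove our upper bounds for bounded data.

We also record three elementary inequalities, valid for $a,b\in\mathbb R$ and $r\ge1$:
\begin{gather}
|a^r-b^r|\ge2^{1-r}|a-b|^r,\qquad |a^r-b^r|\ge\tfrac12|b|^{r-1}|a-b|,\label{elem}\\
(a-b)(a^m-b^m)\ge\tfrac m{p^2}\,|a^p-b^p|^2.\label{elem2}
\end{gather}
Finally, the next statement follows by iteration.

\begin{lem}\label{gronwall}
Let $\beta,T>0$ and $0\le\vartheta<e^{-\beta T}$. Suppose that $0\le X\le B$ on $[0,\infty)$ and that $X(t+T)\le\vartheta X(t)+Be^{-\beta t}$ for $t\ge t_0$. Then $X(t)\le CBe^{-\beta t}$ for all $t\geq0$, with $C=C(\beta,T,\vartheta,t_0)$.
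\end{lem}

\section{Short time $L^q$-$L^\infty$ bounds}\label{sec:short}

For a measurable set $E\subseteq\Omega$, let $W_E$ be the closed subspace of functions in $W$ that vanish outside $E$. Let $W_E^+$ be its cone of nonnegative elements. For $\lambda>0$, put $\E_\lambda=\E+\lambda\langle\cdot,\cdot\rangle$ and define $R_{E,\lambda}f\in W_E$ by $\E_\lambda(R_{E,\lambda}f,\varphi)=\langle f,\varphi\rangle$ for all $\varphi\in W_E$.

\begin{den}
We set $w_{E,\lambda}=R_{E,\lambda}1$ and $\T(E)=\sup_{\lambda>0}\|w_{E,\lambda}\|_\infty\in[0,\infty]$. The functions $\Theta$ and $\Sigma_q$ are then given by \eqref{profile}.
\end{den}

Testing with $z_+$ yields the comparison principle
\begin{equation}\label{cp}
z\in W,\quad z_+\in W_E,\quad\E_\lambda(z,\varphi)\le0\ \ \forall\varphi\in W_E^+\qquad\Longrightarrow\qquad z\le0 .
\end{equation}
Thus $R_{E,\lambda}$ preserves positivity, $0\le w_{E,\lambda}\le1/\lambda$, and $\T(E)$ increases with $E$. The function $\Theta$ is positive and nondecreasing, and $\Theta(v)=\infty$ for $v\ge1$.

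\begin{lem}\label{elliptic}
Let $A>0$, $s\in\mathbb R$ and $Z\in L^\infty$.
\begin{itemize}
\item[(i)] Let $E=\{Z>s\}$. If $Z\in W$ and $\E(Z,\varphi)\le A\overline\varphi$ for all $\varphi\in W_E^+$, then $Z\le s+A\,\T(E)$.
\item[(ii)] The same bound holds if $-\langle Z,L\varphi\rangle\le A\overline\varphi$ for all nonnegative $\varphi\in\dom L$.
\item[(iii)] Let $E$ be any measurable set. If $0\le Z\in W$ and $\E(Z,\varphi)\ge A\overline\varphi$ for all $\varphi\in W_E^+$, then $\|Z\|_\infty\ge A\,\T(E)$.
\item[(iv)] If $\T(E)<\infty$, then $\|f\|_2^2\le\T(E)\,\E(f)$ for all $f\in W_E$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Apply \eqref{cp} to $z=Z-s-(A+\lambda\|Z-s\|_\infty)w_{E,\lambda}$ and let $\lambda\downarrow0$.

(ii) Testing with $P_\varepsilon\varphi$ shows that $-LP_\varepsilon Z\le A$. Therefore
\[
\E(P_\varepsilon Z)=\big\langle-LP_\varepsilon Z,\,P_\varepsilon Z+\|Z\|_\infty\big\rangle\le2A\|Z\|_\infty .
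\]
It follows that $Z\in W$ and that $P_\varepsilon Z\rightharpoonup Z$ in $W$ as $\varepsilon\downarrow0$. Hence (i) applies.

(iii) Apply \eqref{cp} to $z=Aw_{E,\lambda}-Z$.

(iv) The operator $R=R_{E,\lambda}$ is symmetric and has norm at most $\T(E)$ on $L^\infty$. By duality and interpolation the same is true on $L^2$. Hence
\[
\|f\|_2^4=\E_\lambda(Rf,f)^2\le\langle f,Rf\rangle\,\E_\lambda(f,f)\le\T(E)\,\|f\|_2^2\,\E_\lambda(f,f),
\]
and we let $\lambda\downarrow0$.
\end{proof}

All our lower bounds, except the one in Theorem \ref{rate}, come from the next lemma. Its proof also works for $m=1$.

\begin{lem}\label{lower}
Suppose that $a\le u_0\le b$, that $u_0=b$ on $E$, and that $\T(E)\in(0,\infty]$. Then
\[
\esssup u(t)\ge b-\frac{t\,(b^m-a^m)}{\T(E)}\qquad\forall t>0.
\]
In particular, if $\nu(E)\le1/2$, $c\in\mathbb R$, $\ell>0$ and $u_0=c+\ell(\chi_E-\nu(E))$, then $\overline u=c$ and
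\begin{equation}\label{test}
\|u(t)-c\|_\infty\ge\ell\left(\frac12-\frac{mt\,(|c|+\ell)^{m-1}}{\T(E)}\right).
\end{equation}
\end{lem}

\begin{proof}
Suppose that $A=b-\esssup u(t)$ is positive. The function $Z=\int_0^t(u^m-a^m)\dd s$ belongs to $W$ and satisfies $0\le Z\le t(b^m-a^m)$. By \eqref{weak}, $\E(Z,\varphi)=\langle u_0-u(t),\varphi\rangle\ge A\overline\varphi$ for $\varphi\in W_E^+$. Lemma \ref{elliptic}(iii) gives the first claim. For \eqref{test}, note that $b\ge c+\ell/2$ and $b^m-a^m\le m\ell(|c|+\ell)^{m-1}$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
For every $q\in[1,\infty)$ and all $t,M>0$, the two-sided estimate \eqref{twosided} holds in $(0,\infty]$.
\end{thm}

\begin{proof}
The condition on $s$ in \eqref{profile} has a nonincreasing left side and an increasing right side. It therefore holds for all $s>\Sigma_q(t,M)$ and fails for all $s<\Sigma_q(t,M)$.

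\emph{Upper bound.} Since $|\U_tu_0|\le\U_t|u_0|$, we may assume that $0\le u_0\in L^\infty$. By (P1) and (P2), $ku(k^{m-1}t)\ge u(t)$ for $k>1$. Choosing $k^{m-1}=1+h/t$ gives the inequality of \cite{BC},
\[
u(t+h)-u(t)\ge-\frac h{(m-1)t}\,u(t)\qquad\forall h>0 .
\]
By \eqref{veryweak}, $Z=u(t)^m$ satisfies the hypothesis of Lemma \ref{elliptic}(ii) with $A=\|u(t)\|_\infty/((m-1)t)$. Let $s>\Sigma_q(t,M)$. Chebyshev's inequality gives $\nu(\{u(t)>s\})\le(M/s)^q$, so
\[
\|u(t)\|_\infty^m\le s^m+\frac{\|u(t)\|_\infty}{(m-1)t}\,\Theta\big((M/s)^q\big)\le s^m+\frac{s^{m-1}}{m-1}\,\|u(t)\|_\infty .
\]
Thus either $\|u(t)\|_\infty\le s$, or $\|u(t)\|_\infty^{m-1}\le\frac m{m-1}s^{m-1}$. Now let $s\downarrow\Sigma_q(t,M)$.

\emph{Lower bound.} Let $0<s<\Sigma_q(t,M)$. There is a set $E$ with $\nu(E)\le(M/s)^q$ and $\T(E)>ts^{m-1}$. Take $u_0=b\chi_E$ with $b=m^{-1/(m-1)}s$, so that $\|u_0\|_q\le M$. Lemma \ref{lower} yields
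\[
\|u(t)\|_\infty\ge b-b^ms^{1-m}=(m-1)\,m^{-\frac m{m-1}}\,s .\qedhere
\]
\end{proof}

\begin{cor}\label{power}
Fix $\alpha>0$, $m>1$ and a single $q\in[1,\infty)$. The following are equivalent:
\begin{itemize}
\item[(a)] estimate \eqref{GMshort} holds for some $K$ and all $u_0\in L^q(\nu)$;
\item[(b)] there are $C,v_0>0$ such that $\Theta(v)\le Cv^\alpha$ for $v\le v_0$;
\item[(c)] there are $C,v_0>0$ such that $\|f\|_2^2\le C\nu(E)^\alpha\E(f)$ whenever $\nu(E)\le v_0$ and $f\in W_E$.
\end{itemize}
If $\alpha=1-1/\sigma$ with $\sigma>1$, they are also equivalent to \eqref{sob}.
\end{cor}

\begin{proof}
Put $n=\alpha q+m-1$. If (b) holds, then $\Sigma_q(t,M)\le\max\{Mv_0^{-1/q},(CM^{\alpha q}/t)^{1/n}\}$, and (a) follows. If (a) holds, then $\Sigma_q(t,1)\le K'(t^{-1/n}+1)$ by Theorem \ref{main}. Given $s>2K'$, choose $t=(2K'/s)^n$. Then $\Sigma_q(t,1)<s$, so $\Theta(s^{-q})\le(2K')^ns^{-\alpha q}$, which is (b).

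The remaining implications are standard linear arguments. Lemma \ref{elliptic}(iv) shows that (b) implies (c). For the converse we follow Stampacchia \cite{St}. Let $\nu(E)\le v_0$, $w=w_{E,\lambda}$, $a(k)=\nu(\{w>k\})$ and $y(k)=\|(w-k)_+\|_1$, for $k\geq0$. Testing the equation for $w$ gives $\E((w-k)_+)\le y(k)$. Hence $y^2\le a\|(w-k)_+\|_2^2\le Ca^{1+\alpha}y$. Since $y'=-a$, integration gives $\|w\|_\infty\le C'y(0)^{\alpha/(1+\alpha)}\le C''\nu(E)^\alpha$.

Inequality \eqref{sob} implies (c) by H\"older's inequality, because $\|f\|_1$ can be absorbed when $\nu(E)$ is small. For the converse we use the truncation method of \cite{BCLS}. Let $f\in W$ be bounded and $g=(|f|-\|f\|_1/v_0)_+$. For $k\in\mathbb Z$ put $g_k=\min\{(g-2^k)_+,2^k\}$ and $b_k=4^{\sigma k}\nu(\{g>2^k\})$. Applying (c) to $g_k$ gives $b_{k+1}\le Cb_k^\alpha\E(g_k)$. Since $\sum_k\E(g_k)=\E(g)$, H\"older's inequality gives $(\sum_kb_k)^{1/\sigma}\le C\E(g)$. Thus $\|g\|_{2\sigma}^2\le C\E(f)$, and \eqref{sob} follows by density.
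\end{proof}

\begin{oss}
Corollary \ref{power} contains \cite[Theorems 3.2 and 5.2, Corollary 5.4]{GM}. It also removes the restriction $q\in[m,m+1)$ from the converse result \cite[Theorem 5.3]{GM}. In \cite{GM,FM}, sharpness is tested on Barenblatt-type solutions, for $q=1$ and particular weights. Theorem \ref{main} gives sharpness for every pair of weights, every $q$ and every time.
\end{oss}

The last lemma of this section uses that $\Omega$ is connected.

\begin{lem}\label{finite}
If $\Theta(v_0)<\infty$ for some $v_0>0$, then $\Theta(v)<\infty$ for every $v<1$.
\end{lem}

\begin{proof}
Otherwise there are functions $w_n=w_{E_n,\lambda_n}$ with $\nu(E_n)\le v<1$ and $H_n=\|w_n\|_\infty\to\infty$. The functions $g_n=w_n/H_n$ take values in $[0,1]$, and $\E(g_n)\le\overline{w_n}/H_n^2\to0$. The weights are locally bounded above and away from zero. By Rellich's theorem, a subsequence of $g_n$ converges almost everywhere, hence in $L^1(\nu)$, to a constant. This constant is zero, since each $g_n$ vanishes on a set of measure at least $1-v$. So $\nu(\{w_n>H_n/2\})\le v_0$ for large $n$ along the subsequence. Lemma \ref{elliptic}(i) gives $H_n\le H_n/2+\Theta(v_0)$, a contradiction.
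\end{proof}

\section{$L^\infty$ bounds for large time}\label{sec:long}

Recall that $\tau=\Theta(1/2)$. Replacing $\rho_\mu$ by $k\rho_\mu$ rescales time and divides $\Theta$ by $k$. So, when $\tau<\infty$, we may assume in the proofs that $\tau=1$. We define
\[
D(t,c)=\sup\left\{\|u(t)-c\|_\infty:\ u_0\in L^1(\nu),\ \overline{u_0}=c\right\}.
\]
By (P2), $D(t,c)=|c|\,D(|c|^{m-1}t,1)$ for $c\ne0$.

\begin{lem}\label{L2}
Let $\tau=1$. Then $\lambda_1\ge1$, and there is $C=C(m)$ such that, for all $t>0$ and $r\ge0$, every bounded solution satisfies
\begin{gather}
V(t)^{1/2}\le Ct^{-\frac1{m-1}},\qquad V(t+r)\le e^{-|\overline u|^{m-1}r/C}\,V(t),\label{L2decay}\\
\|u(t)\|_\infty\le C\big(|\overline u|+t^{-\frac1{m-1}}\big).\label{absolute}
\end{gather}
\end{lem}

\begin{proof}
Let $f\in W$ have median $k$. Applying Lemma \ref{elliptic}(iv) to $(f-k)_\pm$ gives $\|f-\overline f\|_2^2\le\|f-k\|_2^2\le\E(f)$. Hence $\lambda_1\geq1$.

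Next fix a time, and let $k^p$ be the mean value of $u^p$. We have $V^{1/2}\le\|u-k\|_2$ and $|\overline u|\le|k|+\|u-k\|_2$. By \eqref{elem} and Jensen's inequality,
\[
\E(u^p)\ge\|u^p-k^p\|_2^2\ge C^{-1}\big(\|u-k\|_2^{m-1}+|k|^{m-1}\big)\|u-k\|_2^2\ge C'^{-1}\big(V^p+|\overline u|^{m-1}V\big).
\]
Inserting this into \eqref{energy} and integrating gives \eqref{L2decay}.

Finally, apply Theorem \ref{main} on $[t/2,t]$ with $q=2$ and $M=|\overline u|+V(t/2)^{1/2}$. Since $\Sigma_2(t/2,M)\le\max\{\sqrt2M,(2/t)^{1/(m-1)}\}$, we obtain \eqref{absolute}.
\end{proof}

\subsection{The case $\overline u=0$}

\begin{thm}\label{zero}
There is $C=C(m)$ such that, for all $q\in[1,\infty)$ and $t,M>0$,
\[
C^{-1}\min\Big\{\Sigma_q(t,M),\Big(\frac\tau t\Big)^{\frac1{m-1}}\Big\}\le\sup_{\|u_0\|_q\le M,\ \overline{u_0}=0}\|u(t)\|_\infty\le C\min\Big\{\Sigma_q(t,M),\Big(\frac\tau t\Big)^{\frac1{m-1}}\Big\}.
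\]
\end{thm}

\begin{proof}
The upper bound follows from Theorem \ref{main} and \eqref{absolute}. Let $s>0$ be smaller than the minimum. There is a set $E$ with $\nu(E)\le\min\{(M/s)^q,1/2\}$ and $\T(E)>ts^{m-1}$. Take $u_0=\ell(\chi_E-\nu(E))$ with $\ell=s\min\{1/2,(4m)^{-1/(m-1)}\}$. Then $\|u_0\|_q\le2\ell\nu(E)^{1/q}\le M$, and \eqref{test} gives $\|u(t)\|_\infty\ge\ell/4$.
\end{proof}

\begin{oss}
Under \eqref{sob} this recovers \cite[Theorems 4.1 and 5.7]{GM}. The constants there come from an argument by contradiction. Here the dependence on the domain and on the weights is entirely contained in $\Theta$.
\end{oss}

\subsection{The case $\overline u\ne0$}

In the next two lemmas we assume that $\tau=1$, $\overline u=1$ and $\|u_0\|_\infty\le B$, and $C$ denotes constants depending only on $m$ and $B$. We put $\delta(t)=\|u(t)-1\|_\infty$. This function is nonincreasing, by comparison with constants.

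\begin{lem}\label{maximal}
The solution has a representative such that $u(x,\cdot)$ is continuous on $[1,\infty)$ for almost every $x$. Moreover,
\begin{equation}\label{maxineq}
\Big\|\sup_{s\ge t+1}|u(s)-1|\Big\|_2\le C\,V(t)^{1/2}\qquad\forall t\ge0 .
\end{equation}
\end{lem}

\begin{proof}
Since $|u|\le B$, we have $\E(u^m)\le C\E(u^p)$. Hence $\int_t^\infty\E(u^m)\dd s\le CV(t)$ by \eqref{energy}. For $h>0$ let $Z(s)=\int_s^{s+h}u^m\dd r$. Take $\varphi=Z'(s)$ in \eqref{weak} on the interval $[s,s+h]$. By \eqref{elem2}, for almost every $s$,
\[
\frac12\frac{\mathrm d}{\mathrm ds}\E(Z(s))=-\big\langle u(s+h)-u(s),\,u(s+h)^m-u(s)^m\big\rangle\le-\frac m{p^2}\|u(s+h)^p-u(s)^p\|_2^2 .
\]
Consequently, for $s\in[t,t+1]$,
\[
\frac{2m}{p^2}\int_{t+1}^\infty\|u(r+h)^p-u(r)^p\|_2^2\dd r\le\E(Z(s))\le h\int_s^{s+h}\E(u^m)\dd r .
\]
The average of the right side over $s\in[t,t+1]$ is at most $Ch^2V(t)$. Letting $h\downarrow0$ we get $\int_{t+1}^\infty\|\partial_ru^p\|_2^2\dd r\le CV(t)$, which gives the continuous representative. By \eqref{elem},
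\[
\sup_{t+1\le s\le t+2}|u(s)-1|\le2|u(t+1)^p-1|+2\int_{t+1}^{t+2}|\partial_ru^p|\dd r ,
\]
and the right side has $L^2$ norm at most $CV(t)^{1/2}$. Apply this at the times $t,t+1,t+2,\dots$ and sum, using the exponential decay in \eqref{L2decay}.
\end{proof}

For $t\ge1$ we introduce the envelopes $u^*(t)=\sup_{s\ge t}u(s)$ and $u_*(t)=\inf_{s\ge t}u(s)$. They are monotone and continuous in $t$ for almost every $x$, hence continuous with values in $L^2(\nu)$. By \eqref{maxineq}, $u(s)\to1$ almost everywhere, so $u_*\le1\le u^*$. Set
\[
z^+=u^*-1,\qquad y^+=(u^*)^m-1,\qquad z^-=1-u_*,\qquad y^-=1-(u_*)^m .
\]
These four functions are nonnegative and nonincreasing in time. By \eqref{elem} and \eqref{maxineq},
\begin{equation}\label{env}
z^\pm\le2y^\pm\le Cz^\pm,\qquad\max_\pm\|z^\pm(t)\|_\infty=\delta(t),\qquad\|y^\pm(t)\|_2\le CV(t-1)^{1/2}.
\end{equation}

\begin{lem}\label{envelope}
The following hold.
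\begin{itemize}
\item[(i)] $\delta(t)\le C\delta(0)e^{-t/C}$ for all $t\ge0$.
\item[(ii)] Let $t\ge1$, $\delta(t)<1$ and $a=m(1-\delta(t))^{m-1}$. Then $y^\pm(t+T)\le P_{aT}\,y^\pm(t)$ for all $T>0$.
\end{itemize}
\end{lem}

\begin{proof}
For $s\ge t$ we have $u(s+h)=\U_hu(s)\le\U_hu^*(t)$. Taking the supremum over rational $s$ gives $u^*(t+h)\le\U_hu^*(t)$. In the same way, $u_*(t+h)\ge\U_hu_*(t)$. Let $(z,y)$ be either of the pairs $(z^\pm,y^\pm)$. Apply \eqref{veryweak} at time zero to the solutions with data $u^*(t)$ and $u_*(t)$. Since $L\varphi$ has zero mean, we obtain
\begin{equation}\label{dini}
\limsup_{h\downarrow0}\frac{\langle z(t+h)-z(t),\varphi\rangle}h\le\langle y(t),L\varphi\rangle\qquad\forall t\ge1,\quad 0\le\varphi\in\dom L .
\end{equation}

(i) Both $\langle z(t),\varphi\rangle$ and $\langle y(t),L\varphi\rangle$ are continuous, so \eqref{dini} can be integrated. The function $Z=\int_t^{t+4}y\dd s$ then satisfies
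\[
-\langle Z,L\varphi\rangle\le\langle z(t)-z(t+4),\varphi\rangle\le\delta(t)\,\overline\varphi .
\]
The set $\{Z>\sqrt2\|Z\|_2\}$ has measure at most $1/2$, so Lemma \ref{elliptic}(ii) gives $Z\le\sqrt2\|Z\|_2+\delta(t)$. By monotonicity, $4y(t+4)\le Z\le4y(t)$. Together with \eqref{env} this yields
\[
\delta(t+4)\le\tfrac12\delta(t)+CV(t-1)^{1/2}\qquad\forall t\ge1 .
\]
Since $V(t)^{1/2}\le\delta(0)e^{-t/C}$, Lemma \ref{gronwall} gives the claim.

(ii) After time $t$ both envelopes are at least $1-\delta(t)$. In this range $y$ is a function of $z$ with slope at least $a$. As $z$ is nonincreasing in time,
\[
y(s+h)-y(s)\le a\,\big(z(s+h)-z(s)\big)\qquad\forall s\ge t,\ \forall h>0 .
\]
Fix a nonnegative $\psi\in\dom L$, and put $\varphi(s)=P_{a(t+T-s)}\psi$ and $F(s)=\langle y(s),\varphi(s)\rangle$. Then $F$ is continuous on $[t,t+T]$, and
\[
F(s+h)-F(s)=\langle y(s+h)-y(s),\varphi(s)\rangle+\langle y(s+h),\varphi(s+h)-\varphi(s)\rangle .
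\]
By \eqref{dini}, the upper right derivative of $F$ is at most $a\langle y,L\varphi\rangle-a\langle y,L\varphi\rangle=0$. Hence $F(t+T)\le F(t)$, which is the claim because $\psi$ is arbitrary.
\end{proof}

\begin{thm}\label{universal}
Let $\tau<\infty$. There is $C=C(m)$ such that, for all $c\in\mathbb R$ and $t>0$,
\[
\frac14\left[\Big(\frac\tau{4mt}\Big)^{\frac1{m-1}}-|c|\right]\le D(t,c)\le C\Big(\frac\tau t\Big)^{\frac1{m-1}}e^{-\frac{|c|^{m-1}t}{C\tau}} .
\]
\end{thm}

\begin{proof}
For the lower bound, use \eqref{test} with $\ell=(\T(E)/(4mt))^{1/(m-1)}-|c|$ whenever this is positive, and take the supremum over $E$.

For the upper bound, let $\tau=1$. If $|c|^{m-1}t\le1$, it follows from \eqref{absolute}. Otherwise we may assume by scaling that $c=1$ and $t\ge1$. By \eqref{absolute}, $\|u(1)\|_\infty\le B$ with $B=B(m)$. Lemma \ref{envelope}(i), applied from time $1$, gives $D(t,1)\le Ce^{-t/C}$. This implies the stated bound with a larger $C(m)$.
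\end{proof}

\begin{oss}
In particular, $|u(t)-\overline u|\le|\overline u|/2$ in the whole of $\Omega$ once $t\ge C(m)\,\tau\,|\overline u|^{1-m}$. This gives a time, depending on the datum only through its mean, for the filling of the support established in \cite[Corollary 5.12]{GM}.
\end{oss}

We turn to the exact rate. Let $Q_tf=P_tf-\overline f$. From now on, operator norms without subscript are taken on $L^\infty$. Since $Q_{t+s}=Q_tQ_s$, the limit
\[
\kappa=-\lim_{t\to\infty}\frac1t\log\|Q_t\|
\]
exists. By symmetry and interpolation, $\|Q_t\|\ge\|Q_t\|_{2\to2}=e^{-\lambda_1t}$, so that $0\le\kappa\le\lambda_1$. We call $\gamma>0$ \emph{admissible} if there is a constant $C_0$ and, for every $r>0$, a constant $C_r$ such that
\begin{equation}\label{adm}
\|P_rf\|_\infty\le C_0e^{-\gamma r}\|f\|_\infty+C_r\|f\|_2\qquad\forall f\in L^\infty .
\end{equation}

\begin{lem}\label{linear}
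Let $\tau<\infty$.
\begin{itemize}
\item[(i)] Every positive $\gamma<\max\{\kappa,1/\Theta(0^+)\}$ is admissible.
\item[(ii)] If $\gamma$ is admissible, $0<\beta<\gamma$ and $\beta\le\lambda_1$, then $\|Q_t\|\le Ce^{-\beta t}$. In particular,
\[
\kappa\ge\min\{\lambda_1,1/\Theta(0^+)\}\ge1/\tau .
\]
\item[(iii)] The operator $\mathcal G=\int_0^\infty Q_s\dd s$ is bounded on $L^\infty$, and there is $c_0>0$ such that $\|Q_t\mathcal G\|\ge c_0e^{-\kappa t}$ for all $t\ge0$.
\end{itemize}
\end{lem}

\begin{proof}
For $f\in L^\infty$ and $r\ge1$ put
\[
f_r^\sharp=\min\Big\{\|f\|_\infty,\ |P_1f|+\int_1^r|LP_sf|\dd s\Big\}.
\]
Then $|P_tf|\le f_r^\sharp$ for $t\in[1,r]$. By the spectral theorem, $\|f_r^\sharp\|_2\le(1+\log r)\|f\|_2$.

(i) If $\gamma<\kappa$, use $\|P_rf\|_\infty\le\|Q_r\|\|f\|_\infty+\|f\|_2$. If $\gamma<1/\Theta(0^+)$, choose $v,\varepsilon,\lambda>0$ such that $\theta=\Theta(v)$ satisfies $\gamma(\theta+\varepsilon)+\lambda\theta\le1$. We may assume that $r>1$. Let $k=\|f_r^\sharp\|_2/\sqrt v$ and $E=\{f_r^\sharp>k\}$, so that $\nu(E)\le v$. The function $\psi=w_{E,\lambda}+\varepsilon$ satisfies $\varepsilon\le\psi\le\theta+\varepsilon$ and
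\[
\E(\psi,\varphi)=\langle1-\lambda w_{E,\lambda},\varphi\rangle\ge\gamma\langle\psi,\varphi\rangle\qquad\forall\varphi\in W_E^+ .
\]
Put $g(t)=P_tf-k-\varepsilon^{-1}\|f\|_\infty e^{-\gamma(t-1)}\psi$. Then $g(1)\le0$, and $g(t)_+\in W_E$ for $t\in[1,r]$. Hence $\frac12\frac{\mathrm d}{\mathrm dt}\|g_+\|_2^2\le-\E(g,g_+)\le0$ on this interval, and $g(r)\le0$. Applying this to $f$ and $-f$ gives \eqref{adm}, with $C_0=e^\gamma(1+\theta/\varepsilon)$.

(ii) Applying \eqref{adm} to $Q_tf$ gives $\|Q_{t+r}\|\le C_0e^{-\gamma r}\|Q_t\|+C_re^{-\lambda_1t}$. Fix $r$ so large that $C_0e^{-\gamma r}<e^{-\beta r}$, and use Lemma \ref{gronwall}. The bound on $\kappa$ follows from (i), since $\lambda_1\ge1/\tau$ by Lemma \ref{L2} and $\Theta(0^+)\le\tau$.

(iii) Boundedness follows from (ii). If $\kappa=\lambda_1$, then $\|Q_t\mathcal G\|\ge\|Q_t\mathcal G\|_{2\to2}=e^{-\lambda_1t}/\lambda_1$. Suppose that $\kappa<\lambda_1$. For $s\in[1,2]$ we have $|P_{t+2}f|\le P_{t+2-s}f_2^\sharp$. Averaging in $s$,
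\[
|P_{t+2}f|\le\overline{f_2^\sharp}+(Q_t-Q_{t+1})\mathcal Gf_2^\sharp\le2\|f\|_2+2\|Q_t\mathcal G\|\,\|f\|_\infty .
\]
Replacing $f$ by $Q_sf$, we obtain $\|Q_{s+t+2}\|\le2e^{-\lambda_1s}+2\|Q_t\mathcal G\|\,\|Q_s\|$ for all $s\ge0$. If $2\|Q_t\mathcal G\|<e^{-\kappa(t+2)}$ for some $t$, Lemma \ref{gronwall} would give $\|Q_s\|\le Ce^{-\beta s}$ for some $\beta\in(\kappa,\lambda_1)$. This contradicts the definition of $\kappa$.
\end{proof}

\begin{thm}\label{dichotomy}
Exactly one of the following alternatives holds, and which one holds does not depend on $m$.
\begin{itemize}
\item[(a)] $\Theta(v)<\infty$ for all $v<1$, and $\|Q_t\|\to0$ as $t\to\infty$. Every solution with datum in $L^1(\nu)$ is bounded for $t>0$ and satisfies \eqref{univintro}.
\item[(b)] $\Theta(v)=\infty$ for all $v>0$, and $\|Q_t\|\ge1/2$ for all $t$. There is a datum in $\bigcap_{q<\infty}L^q(\nu)$ whose solution is unbounded at every time. For all $c\in\mathbb R$ and $\ell>0$ there is a datum with mean $c$ and $\|u_0-c\|_\infty\le\ell$ such that $\|u(t)-c\|_\infty\ge\ell/2$ for all $t$.
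\end{itemize}
\end{thm}

\begin{proof}
If $\Theta$ is finite somewhere, (a) follows from Lemma \ref{finite}, Theorem \ref{universal} and Lemma \ref{linear}. Otherwise choose sets $E_k$ with $\nu(E_k)\le2^{-k-1}$ and $\T(E_k)\ge k$. The sets $F_n=\bigcup_{k\ge n}E_k$ satisfy $\nu(F_n)\le2^{-n}$ and $\T(F_n)=\infty$. The datum $u_0=\sum_{n\ge1}n\chi_{F_n}$ belongs to $L^q(\nu)$ for all $q<\infty$. By comparison and Lemma \ref{lower}, $\|u(t)\|_\infty\ge\|\U_t(n\chi_{F_n})\|_\infty\ge n$ for all $n$ and $t$. The other claims follow from \eqref{test} with $E=F_1$, taking $m=1$ for the one on $Q_t$.
\end{proof}

\begin{thm}\label{rate}
Let $\tau<\infty$. For every $\varepsilon>0$ there is a constant $C$, depending only on $\varepsilon$, $m$, $\Omega$ and the weights, such that
\begin{equation}\label{exact}
C^{-1}|c|\,e^{-m(\kappa+\varepsilon)|c|^{m-1}t}\le D(t,c)\le C|c|\,e^{-m(\kappa-\varepsilon)|c|^{m-1}t}\qquad\text{whenever }|c|^{m-1}t\ge\tau .
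\end{equation}
If $\lambda_1\Theta(0^+)<1$, then $\kappa=\lambda_1$ and \eqref{exact} holds with $\varepsilon=0$. This is the case, in particular, if $\Theta(v)\to0$ as $v\downarrow0$.
\end{thm}

\begin{proof}
We may assume that $\tau=c=1$. In the general case let $\beta$ be any number in $(0,\kappa)$. If $\lambda_1\Theta(0^+)<1$, let $\beta=\lambda_1$. In both cases Lemma \ref{linear} provides an admissible $\gamma>\beta$ and the bound $\|Q_t\|\le Ce^{-\beta t}$. In the second case it follows that $\kappa=\lambda_1$.

\emph{Upper bound.} We claim that
\begin{equation}\label{small}
\delta(t)\le C\delta(0)\,e^{-m\beta t}\qquad\forall t\ge0,\quad\text{whenever }\delta(0)\le1/2 .
\end{equation}
For such data,
\[
\frac{2m}{p^2}\,\E(u^p)=2m\int_\Omega u^{m-1}|\nabla u|^2\dd\mu\ge2m\lambda_1(1-\delta(t))^{m-1}V(t).
\]
By Lemma \ref{envelope}(i), the integral of $\delta$ over $(0,\infty)$ is bounded independently of the datum. Hence \eqref{energy} gives
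\begin{equation}\label{sharpL2}
V(t)^{1/2}\le C\delta(0)\,e^{-m\lambda_1t}.
\end{equation}
Fix $\vartheta\in(\beta/\gamma,1)$. By Lemma \ref{envelope}(i) again, there is $t_0\ge1$, independent of the datum, such that $(1-\delta(t))^{m-1}\ge\vartheta$ for $t\ge t_0$. For such $t$ and any $T>0$, Lemma \ref{envelope}(ii) and the contractivity of $P_s$ give $\|y^\pm(t+T)\|_\infty\le\|P_{m\vartheta T}\,y^\pm(t)\|_\infty$. Combining this with \eqref{env}, \eqref{adm} and \eqref{sharpL2}, we get
\[
\delta(t+T)\le C'e^{-m\gamma\vartheta T}\delta(t)+C(T)\,\delta(0)\,e^{-m\lambda_1t},
\]
where $C'$ does not depend on $T$. Since $\gamma\vartheta>\beta$ and $\lambda_1\ge\beta$, Lemma \ref{gronwall} applies for $T$ large and proves \eqref{small}.

By Theorem \ref{universal}, $D(t,1)$ is bounded for $t\ge1$, and $D(t_1,1)\le1/2$ for some $t_1=t_1(m)$. Applying \eqref{small} from time $t_1$ gives $D(t,1)\le Ce^{-m\beta t}$ for $t\ge1$.

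\emph{Lower bound.} Let $\|f\|_\infty\le1$, $0<\eta\le1/4$ and $u_0=1+\eta(f-\overline f)$. Put
\[
Y=\mathcal G(u-1),\qquad N_u=u^m-1-m(u-1).
\]
By \eqref{small}, $\|N_u(s)\|_\infty\le C\eta^2e^{-2m\beta s}$. By \eqref{weak}, $u(t_2)-u(t_1)=L\int_{t_1}^{t_2}u^m\dd s$. We also have $\mathcal GL=-Q_0$ on $\dom L$ and $LY=-(u-1)$. Thus $Y$ is continuously differentiable in $L^2(\nu)$, with $Y'=mLY-Q_0N_u$. Duhamel's formula reads
\[
\eta\,Q_{mt}\mathcal Gf=Y(t)+\int_0^tQ_{m(t-s)}N_u(s)\dd s .
\]
Take $L^\infty$ norms and then the supremum over $f$. By Lemma \ref{linear}(iii),
\[
c_0\,\eta\,e^{-m\kappa t}\le\|\mathcal G\|\,D(t,1)+C\eta^2e^{-m\beta t}.
\]
Choosing $\eta=\eta_0e^{-m(\kappa-\beta)t}$, with $\eta_0$ small and independent of $t$, gives $D(t,1)\ge C^{-1}e^{-m(2\kappa-\beta)t}$. This proves \eqref{exact} with $\varepsilon=\kappa-\beta$.
\end{proof}

\begin{oss}\label{open}
Inequality \eqref{sob} forces $\Theta(0^+)=0$. So Theorems \ref{universal} and \ref{rate} contain \cite[Theorems 4.3, 5.10 and 5.11]{GM}, with a constant that no longer depends on $\|u_0\|_1$. The matching lower bound was proved in \cite[Proposition 4.5]{GM} for smooth bounded domains without weights.

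The data used for our lower bound are positive and have mass one. Hence \eqref{GMlong}, with $G$ depending on $\overline u$ and $\|u_0\|_1$, is false whenever $\kappa<\lambda_1$. In the remaining case $\kappa=\lambda_1\ge1/\Theta(0^+)$, Theorem \ref{rate} gives the exponent in \eqref{GMlong} up to an arbitrarily small loss. We have not determined exactly when this loss can be removed.
\end{oss}

\section{Examples of weights}\label{sec:ex}

The weights below are given up to a common normalizing factor, and $\asymp$ denotes equality up to constant factors.

\subsection{Bounded Lipschitz domains}

Let $\rho_\nu=\rho_\mu=1$ and $N\ge1$. Let $f\in W_E$ with $\nu(E)\le1/2$. The Sobolev--Poincar\'e inequality in $W^{1,1}(\Omega)$, applied to $f^2$, gives $\|f\|_2^2\le C\nu(E)^{2/N}\E(f)$. On the other hand, a ball $B_r\Subset\Omega$ has $\T(B_r)=r^2/(2N)$. By Corollary \ref{power}, $\Theta(v)\asymp v^{2/N}$ for small $v$. So \eqref{GMshort} with $\alpha=2/N$ is a two-sided estimate for every $q$, and \eqref{exact} holds with $\varepsilon=0$ and $\kappa=\lambda_1$.

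\subsection{Intervals}

Let $N=1$. In the mass coordinate $y\in(0,1)$, defined by $\mathrm dy=\rho_\nu\dd x$, we have $\E(f)=\int_0^1J|f'|^2\dd y$ with $J=\rho_\nu\rho_\mu$. Suppose that $J(y)=J(1-y)$ and that $J$ is nondecreasing on $(0,1/2)$. Then
\begin{equation}\label{oned}
\Theta(v)=\int_0^v\frac r{J(r)}\dd r\qquad\forall v\le1/4 .
\end{equation}
To see this, let $\nu(E)\le v$ and $w=w_{E,\lambda}$, and let $I$ be a component of $\{w>0\}$. On $I$ we have $-(Jw')'=1-\lambda w\in[0,1]$. The flux $Jw'$ vanishes at some $y_0\in\overline I$, which is either a maximum point of $w$ on $I$ or an endpoint of $(0,1)$. By symmetry we may assume that $y_0\le1/2$. Then $w$ vanishes at the right end of $I$, and
\[
\sup_Iw\le\int_0^v\frac r{J(y_0+r)}\dd r\le\int_0^v\frac r{J(r)}\dd r .
\]
Conversely, if $E=(0,v)$ and $\T(E)<\infty$, then $-Jw'(y)\ge(1-\lambda\T(E))\,y$ on $E$. Integrating and letting $\lambda\downarrow0$ gives the opposite inequality.

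For instance, take $\Omega=\mathbb R$ and $\rho_\nu=\rho_\mu=e^{-(1+x^2)^{a/2}}$, with $a>0$. The integral in \eqref{oned} is comparable to $\int_{x_v}^\infty x^{1-a}\dd x$, where $x_v\asymp|\log v|^{1/a}$. If $a\le2$, alternative (b) of Theorem \ref{dichotomy} holds. If $a>2$, then $\Theta(v)\asymp|\log v|^{-(a-2)/a}$, so \eqref{sob} fails for every $\sigma>1$. Nevertheless \eqref{exact} holds with $\varepsilon=0$ and $\kappa=\lambda_1$, and Theorem \ref{main} gives
\[
\sup_{\|u_0\|_q\le M}\|u(t)\|_\infty\asymp t^{-\frac1{m-1}}\,\big|\log(tM^{m-1})\big|^{-\frac{a-2}{a(m-1)}}\qquad\text{as }tM^{m-1}\to0 .
\]

\subsection{A rate below the spectral gap}

\begin{pro}\label{counter}
Let $\Omega=(0,\infty)\times(0,\sqrt\pi)$, $\rho_\nu=x_2e^{-8x_1}$ and $\rho_\mu=x_2^{-1}e^{-8x_1}$. Then $\tau<\infty$, $\lambda_1=4$ and $\kappa=1$. Thus all solutions are bounded for $t>0$ and converge uniformly to their mean, but \eqref{GMlong} fails.
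\end{pro}

\begin{proof}
We use the coordinates $x=x_1$ and $y=x_2^2/2\in(0,\pi/2)$. With $\mathrm d\omega=8e^{-8x}\dd x$, we have
\[
\mathrm d\nu=\frac2\pi\dd\omega\dd y,\qquad\E(f)=\int_\Omega\Big(\frac{|f_x|^2}{2y}+|f_y|^2\Big)\dd\nu .
\]
The average $Hf=\int f\dd\omega$ is an orthogonal projection for both $\langle\cdot,\cdot\rangle$ and $\E$, so it commutes with $P_t$. On its range $L$ is the Neumann Laplacian of $(0,\pi/2)$, whose spectral gap is $4$. The exponential measure $\omega$ has spectral gap $16$. Hence, if $f\in W$ and $Hf=0$,
\begin{equation}\label{hardy}
\E(f)\ge8\int_\Omega\frac{|f|^2}y\dd\nu\ge\frac{16}\pi\|f\|_2^2 .
\end{equation}
This proves that $\lambda_1=4$. Functions in $W$ belong to $H^1((0,\pi/2);L^2(\omega))$. So \eqref{hardy} also shows that $f$ has zero trace on $\{y=0\}$ when $Hf=0$. Therefore every function in $W$ has a constant trace there.

Let $f\in L^\infty$ with $Hf=0$. Let $k(y,t)$ solve $k_t=k_{yy}$, with $k(0,t)=k_y(\pi/2,t)=0$ and $k(\cdot,0)=\|f\|_\infty$. For $t>0$ the functions $(\pm P_tf-k)_+$ have zero trace on $\{y=0\}$, so they can be used as test functions in both equations. This gives $|P_tf|\le k\le Ce^{-t}\|f\|_\infty$. On the range of $H$ the decay rate is $4$, and therefore $\|Q_t\|\le Ce^{-t}$. By Theorem \ref{dichotomy}, $\tau<\infty$.

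For the opposite bound, fix $\zeta\in C_c^\infty(1,3)$ with $0\le\zeta\le1=\max\zeta$. Put
\[
\zeta_n(x)=\zeta(x/n)-\int\zeta(\cdot/n)\dd\omega,\qquad f_n=\zeta_n(x)\sin y .
\]
Then $f_n\in W$, $\overline{f_n}=0$ and $\|f_n\|_\infty\to1$. Integrate by parts in $\E(f_n,\varphi)$, with $\varphi\in W$. The boundary term at $y=\pi/2$ vanishes because $\cos(\pi/2)=0$. The one at $y=0$ vanishes because the trace of $\varphi$ is constant and $\int\zeta_n\dd\omega=0$. Thus $f_n\in\dom L$ and
\[
Lf_n+f_n=\frac{\sin y}{2y}\,(\zeta_n''-8\zeta_n').
\]
The right side is $O(1/n)$ in $L^\infty$, so $\|P_tf_n-e^{-t}f_n\|_\infty\le Ct/n$. Letting $n\to\infty$ gives $\|Q_t\|\ge e^{-t}$. Hence $\kappa=1$, and Theorem \ref{rate} and Remark \ref{open} complete the proof.
\end{proof}

\begin{oss}
In this example no $P_t$ maps $L^2(\nu)$ into $L^\infty$, since otherwise we would have $\kappa=\lambda_1$. So the porous media flow regularizes into $L^\infty$ while the heat flow does not. This phenomenon was found in \cite{BE} for nonlocal operators of order zero. Here it occurs for a second order operator with smooth weights.
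\end{oss}

\end{document}
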